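# Approximation Schemes for Directed Max-Leaf Problems in Planar Digraphs

Claude

*Autonomous unpublished manuscript*

## Abstract

An out-branching of a digraph is a spanning tree whose arcs all point away from a root. The best published approximation ratio for maximizing its number of leaves is 92, and to our knowledge no approximation scheme has been published even for planar digraphs.

For every fixed $\varepsilon>0$ we give a randomized $(1-\varepsilon)$-approximation on planar digraphs, with running time $n^{O(\log\log n)}$. The same holds for out-trees with many leaves and for out-branchings with many internal vertices.

These results follow from a general theorem: any bounded local objective over the integer height functions of a planar graph of bounded degree can be maximized within $\varepsilon n$ in this time. We also show that the max-leaf problem is APX-hard once $n^{\gamma}$ crossings are allowed, for any fixed $\gamma>0$.

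## 1 Introduction

Many connectivity problems have approximation schemes on undirected planar graphs. Usually one cuts the graph into simple pieces, solves these, and reconnects the solutions at small cost. In a digraph the last step can fail, and much less is known. For Directed Steiner Tree on planar digraphs, for instance, a logarithmic ratio in polynomial time was obtained only in 2023 [11].

An *out-tree* of a digraph $D$ is a subtree in which one vertex, the *root*, has in-degree 0 and all others have in-degree 1. A spanning out-tree is an *out-branching*. Vertices of out-degree 0 are *leaves*, and the others are *internal*. Max-Leaf Out-Tree and Max-Leaf Out-Branching ask for the largest number of leaves. Max-Internal Out-Branching asks for the largest number of internal vertices.

Bonsma and Dorn [4] decided in time $2^{O(k\log k)}n^{O(1)}$ whether $k$ leaves can be attained, and asked for a single-exponential algorithm. One was found by Kneis, Langer and Rossmanith [16]. Approximation is less well understood. For undirected graphs, the ratio 2 of Solis-Oba [21] was recently improved to slightly below $3/2$ [23]. For digraphs, Daligault and Thomassé [6] obtained the ratio 92, and small ratios are known in the acyclic case [9].

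On planar graphs the undirected problem has an approximation scheme, by bidimensionality [10]. That theory does not apply to digraphs. Two of its usual consequences have nevertheless been proved for the directed problem by other means: a subexponential parameterized algorithm [7], and a linear kernel for the rooted version [3]. We consider the third.

*We give randomized $(1-\varepsilon)$-approximations for Max-Leaf Out-Branching, Max-Leaf Out-Tree and Max-Internal Out-Branching on planar digraphs, with running time $n^{O(\log\log n)}$ for every fixed $\varepsilon$.* This falls short of polynomial time by the factor $\log\log n$ in the exponent.

The underlying question concerns constraint satisfaction. Baker's technique [2] approximates sums of local terms on planar graphs, and it extends to hard constraints whose violations can be repaired locally [19]. Difference constraints $h(v)-h(u)\le c(u,v)$ are not of this kind, since one value can force others arbitrarily far away. Their integer solutions are called *height functions*. They encode planar flows [14], and also planar out-branchings [13].

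*We show that any bounded local objective over the height functions of a planar graph of bounded degree can be maximized within $\varepsilon n$, in time $n^{O(\log\log n)}$.* The objective need not be convex, monotone or submodular.

Small separators alone cannot explain these results. We prove that Max-Leaf Out-Branching is APX-hard on digraphs with $n^\gamma$ crossings, although for $\gamma\le 1/2$ these have separators of size $O(\sqrt n)$.

**Overview of new techniques.** The proof of the general theorem has two parts.

For bounded heights, we use separators covered by $O(\log n)$ paths on which every solution is monotone. We round the places where a solution changes value on these paths, which leaves $(\log n)^{O(\log n)}$ states for dynamic programming. The monotone paths come from Thorup's layering [22], and the use of boundaries of logarithmic complexity goes back to [12].

For arbitrary heights, we first compute a list of fractional solutions. One of them is close to an optimal solution, up to a separate shift on each cluster of a suitable partition. We then find a distribution over solutions of the clusters whose *mean* is nearly consistent across clusters. Individual samples may be far from this mean, so they cannot be glued together. The key step interleaves samples along the level sets of their differences. This almost preserves the objective and reduces the variance to a constant that does not depend on the diameter of the clusters. It is a discrete analogue of lamination in the calculus of variations. The final gluing uses minima and maxima, as is customary for height functions [5].

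Section 2 contains definitions and known results. Section 3 derives the schemes for digraphs from the general theorem. Section 4 reduces that theorem to bounded heights, which are treated in Section 5. Section 6 proves the hardness result.

## 2 Preliminaries

**General definitions.** Digraphs have no loops or parallel arcs, but may have cycles of length two. The number of vertices is denoted by $n$. For randomized algorithms we bound the expected value and the expected running time. Operations on functions are pointwise. For $a\le b$ we write $\operatorname{med}(a,x,b)=\min(\max(a,x),b)$.

**Definitions for height functions.** A *height system* $(G,c)$ is a simple graph $G=(V,E)$ with numbers $c(u,v),c(v,u)\in\{0,1\}$ for every edge $uv$, where $c(u,v)+c(v,u)\le1$. For $h:V\to\mathbb R$, the *slack* of $(u,v)$ is
$$\operatorname{sl}_h(u,v)=c(u,v)-h(v)+h(u).$$
We call $h$ *feasible* if all slacks are nonnegative. A *height function* is a feasible function with integer values. Let $\operatorname{dist}(u,v)$ be the least sum of $c$ along a path from $u$ to $v$. The following facts are immediate.

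**Proposition 1.**

1. *Constant functions are feasible. Feasibility is preserved by minima, maxima, convex combinations, adding a constant and rounding down.*
2. *A feasible $h$ satisfies $h(v)\le h(u)+\operatorname{dist}(u,v)$. If $G$ is connected, then $\operatorname{dist}(u,\cdot)$ and $-\operatorname{dist}(\cdot,u)$ are feasible.*
3. *The difference of two feasible functions changes by at most 1 along an edge.*
4. *If $b$ is a height function, then $(G,\operatorname{sl}_b)$ is a height system. A function $x$ is feasible for it if and only if $b+x$ is feasible for $(G,c)$.*

Fix a degree bound $\Delta$ and a radius $\rho\ge1$. Let $N(v)$ be the set of vertices at most $\rho$ edges away from $v$, and let $\beta=\beta(\Delta,\rho)$ bound its size. A *local objective* is a sum $F=\sum_vF_v$, where the *term* $F_v(h)\in[0,1]$ is rational and depends only on the restriction of $h$ to $N(v)$. It is *shift invariant* if no term changes when a constant is added to $h$. Changing $h$ at $t$ vertices changes $F$ by at most $\beta t$.

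Constants hidden in error terms such as $O(\varepsilon n)$ depend only on $\Delta$ and $\rho$. Constants in running times may depend on all fixed parameters.

**Known results.** We use padded decompositions and a linear kernel.

**Proposition 2** ([15, 8]). *Given a planar graph with nonnegative edge lengths and $\Lambda>0$, one can sample in polynomial time a partition of its vertices with the following properties. Two vertices of the same part are at distance at most $\Lambda$ in the graph. For every $v$ and $\alpha$, the probability that another part has a vertex within distance $\alpha$ of $v$ is $O(\alpha/\Lambda)$.*

For a digraph $D$ in which $r$ reaches every vertex, let $\ell_r(D)$ be the largest number of leaves of an out-branching rooted at $r$.

**Proposition 3** ([3, Section 3]). *If $D$ is planar, one can compute in polynomial time a planar rooted digraph $D'$ with $\ell_r(D')=\ell_r(D)$ and $O(\ell_r(D))$ vertices. An out-branching of $D'$ can be converted in polynomial time into one of $D$ with at least as many leaves.*

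Here $D'$ is obtained by exhaustively applying the arc deletion and contraction rules of [3], which do not depend on the parameter. The conversion undoes these rules one at a time.

## 3 Approximation Schemes for Planar Digraphs

Our main technical result is the following. Its proof is postponed to Sections 4 and 5.

**Theorem 4.** *Fix $\Delta$, $\rho$ and $\varepsilon>0$. Given a planar height system of maximum degree at most $\Delta$ and a shift invariant local objective $F$, a randomized algorithm finds in time $n^{O(\log\log n)}$ a height function $h$ with $\mathbb E F(h)\ge\max F-\varepsilon n$.*

To apply it we use the generalized Temperley bijection of Kenyon, Propp and Wilson [13]. We include the argument in the form we need.

Let $D$ be a plane digraph with $m\ge1$ arcs in which $r$ reaches every vertex, and let $f_0$ be a face incident with $r$. The *overlay* $O$ is the connected plane multigraph with a node for every vertex, arc and face of $D$. The node of an arc is joined to its tail, its head and the faces on its two sides. Each of the $2m$ faces of $O$ has four sides and contains exactly one vertex of $D$ on its boundary. We call these faces *corners*.

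An edge of $O$ is *allowed* if it joins an arc to its head and that head is not $r$, or if it joins an arc to a face other than $f_0$. A *selection* is a set of allowed edges that covers every node except $r$ and $f_0$ exactly once.

**Lemma 5.** *The arcs that a selection matches to their heads form an out-branching rooted at $r$. Every such out-branching arises in this way.*

**Proof:** The arcs outside an out-branching form a spanning tree of the dual of $D$. Root this tree at $f_0$ and match each of these arcs to its end farther from $f_0$. Match the other arcs to their heads. This gives a selection.

Conversely, a selection chooses one incoming arc for every vertex except $r$. If these arcs do not form an out-branching, they contain a directed cycle avoiding $r$. Consider the side of the cycle that contains neither $f_0$ nor $r$. By Euler's formula, the vertices and faces strictly inside it outnumber the arcs strictly inside it by one. But each of these vertices and faces is matched to such an arc, since the arcs of the cycle are matched to their heads. This is a contradiction. $\square$

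**Proposition 6.** *Fix $\varepsilon>0$, and let $D$ be a planar digraph in which $r$ reaches every vertex. In time $n^{O(\log\log n)}$ one can find an out-branching rooted at $r$ whose expected number of leaves is within $\varepsilon n$ of the maximum. The same holds for internal vertices.*

**Proof:** Direct every edge of $O$ away from its arc node, and let $\chi_0$ be the incidence vector of one selection. A 0/1 vector $\chi$ supported on allowed edges is a selection if and only if $\chi-\chi_0$ is a circulation. Since $O$ is plane and connected, this means that
$$\chi(e)=\chi_0(e)+h(\operatorname{left}(e))-h(\operatorname{right}(e))$$
for an integer function $h$ on the corners.

The conditions on $\chi(e)$ confine this difference of heights to $\{0,1\}$, $\{-1,0\}$ or $\{0\}$. They therefore define a height system on the dual $G$ of $O$, once loops are deleted and parallel constraints are merged. The graph $G$ has maximum degree at most 4 and has $2m\le12n$ vertices.

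Let $d=\lceil24/\varepsilon\rceil$. At most $\varepsilon n/2$ vertices of $D$ have degree above $d$, and we ignore them. For any other vertex $u$, choose a corner at $u$. Whether an arc leaving $u$ is matched to its head is determined by the difference of $h$ on two corners, each equal or adjacent to a corner at $u$. So the indicator that $u$ is a leaf is a shift invariant term of radius $d+1$ at the chosen corner. The same is true of the indicator that $u$ is internal. Apply Theorem 4 with accuracy $\varepsilon/24$. $\square$

**Theorem 7.** *For every fixed $\varepsilon>0$, Max-Leaf Out-Branching, Max-Leaf Out-Tree and Max-Internal Out-Branching have randomized $(1-\varepsilon)$-approximations on planar digraphs with running time $n^{O(\log\log n)}$. The root may be prescribed or free.*

**Proof:** We try every possible root $r$. For Max-Leaf Out-Branching, Proposition 3 gives an instance with $O(\mathrm{OPT})$ vertices. On this instance the additive error of Proposition 6 is a relative error.

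An out-tree rooted at $r$ can be extended to all vertices reachable from $r$ without decreasing its number of leaves. So Max-Leaf Out-Tree reduces to the previous case.

For internal vertices it again suffices to reduce to $O(\mathrm{OPT})$ vertices, by a standard argument (compare [3]). Take any out-branching. While some arc $(u,v)$ joins two leaves and the parent of $v$ has another child, make $u$ the parent of $v$. Each step gains an internal vertex. At the end, the internal vertices and the leaves without siblings form a vertex cover $X$ with $|X|\le2\,\mathrm{OPT}$.

By planarity, $O(|X|)$ vertices outside $X$ have three or more neighbors. The others fall into $O(|X|)$ classes with equal in-neighborhoods and equal out-neighborhoods. Keep at most four vertices of each class. The optimum does not decrease: at most two members of a class are internal, and at most two more are needed as children of its neighbors. Deleted vertices can afterwards be attached as leaves. $\square$

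## 4 An Approximation Scheme for Height Functions

We derive Theorem 4 from the next lemma, which is proved in Section 5. The lemma does not require shift invariance.

**Lemma 8.** *Fix $\Delta$, $\rho$, an integer $K\ge1$ and $\eta>0$. Given a planar height system of maximum degree at most $\Delta$, a local objective can be maximized within $\eta n$ over the height functions $x$ with $|x|\le K$, in time $n^{O(\log\log n)}$.*

It suffices to achieve error $O(\varepsilon n)$ for rational $\varepsilon<1$. We may assume that $G$ is connected. Fix a vertex $v_0$, and let $\mathcal Q$ be the polytope of feasible functions that vanish at $v_0$. Let $h^*\in\mathcal Q$ be an optimal height function. Choose the constants
$$B=\lceil\rho/\varepsilon\rceil,\qquad C=\lceil B/\varepsilon\rceil,\qquad \alpha=(2C+2)/\varepsilon,$$
and then an integer $\Lambda\ge1$ for which the probability in Proposition 2 is at most $\varepsilon/2$.

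A feasible function $g$ gives each edge $uv$ the *$g$-length* $\min(\operatorname{sl}_g(u,v),\operatorname{sl}_g(v,u))$. Given also a partition $\mathcal P$ of $V$, we use the following notions.

- A vertex is *inner* if every path from it to another part has $g$-length greater than $\alpha$.
- $G'$ is obtained from $G$ by deleting all edges between different parts.
- $F'$ is the sum of the terms $F_v$ for which all vertices of $N(v)$ are inner.
- A *shift* is a function that is constant on each part.

Adjacent inner vertices lie in the same part. Hence $F'$ is a local objective on $G'$, and adding an integer shift to a height function of $G'$ preserves both feasibility and $F'$.

> **Algorithm 1.**
>
> 1. Compute a list of pairs $(g,\mathcal P)$ by Lemma 9.
> 2. For every pair and every $K=2^j$ with $1\le j\le\lceil\Lambda/\varepsilon\rceil$:
>    - (a) Compute a distribution over height functions of $G'$ and a function $y\in\mathcal Q$ by Lemma 11.
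>    - (b) Replace the sample by $\lfloor g\rfloor$ with probability $\varepsilon$, and let $y'=(1-\varepsilon)y+\varepsilon g$.
>    - (c) Apply Lemma 12 to this distribution to obtain $h_0$.
>    - (d) Let $h_1=\operatorname{med}(\lfloor y'\rfloor-C,\ h_0,\ \lfloor y'\rfloor+C)$.
>    - (e) Let $h_2=\min_{u\text{ inner}}\big(h_1(u)+\operatorname{dist}(u,\cdot)\big)$, with distances taken in $G$.
> 3. Return the best function $h_2$.

### 4.1 Finding a reference function

**Lemma 9.** *In polynomial time one can compute a list of pairs $(g,\mathcal P)$ with $g\in\mathcal Q$, each having at most $\varepsilon n$ vertices that are not inner. For at least one pair there is an integer shift $s$ such that $x^\circ=h^*-s-\lfloor g\rfloor$ satisfies*
$$\|x^\circ\|_1\le4\Lambda n,\qquad |x^\circ|\le n,\qquad |s|\le n.$$

**Proof:** Let $\mathcal Q_1=\mathcal Q$. While $\mathcal Q_i$ is nonempty, compute its point $g_i$ of least Euclidean norm by convex quadratic programming [17]. Sample a partition $\mathcal P_i$ by Proposition 2 for the $g_i$-lengths. Repeat until at most $\varepsilon n$ vertices are not inner; each attempt succeeds with probability at least $1/2$.

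Choose a center in every part. For every vertex $v$, choose a path of $g_i$-length at most $\Lambda$ from the center of its part to $v$. Give every edge the direction in which its slack under $g_i$ is smaller. Let $\psi_i(h)$ be the sum, over all $n$ paths, of the slacks of $h$ in these directions. The function $\psi_i$ is affine, and $\psi_i(g_i)\le\Lambda n$. Define
$$\mathcal Q_{i+1}=\{h\in\mathcal Q_i:\ \psi_i(h)\ge(\Lambda+1)n\}.$$

Each variable has an integer coefficient of absolute value at most $2n$ in $\psi_i$. Since $\psi_i(g_{i+1})-\psi_i(g_i)\ge n$, we get $\|g_{i+1}-g_i\|_2^2\ge1/(4n)$. As $g_i$ has least norm in a convex set containing $g_{i+1}$,
$$\|g_{i+1}\|_2^2\ge\|g_i\|_2^2+\|g_{i+1}-g_i\|_2^2 .$$
Squared norms in $\mathcal Q$ are at most $n^3$. So the process reaches an empty polytope after $O(n^4)$ steps.

Take $i$ with $h^*\in\mathcal Q_i\setminus\mathcal Q_{i+1}$, and write $g=g_i$. Across an edge, $h^*-g$ changes by at most the sum of the slacks of $h^*$ and $g$ in the chosen direction. If $p(v)$ denotes the center of the part of $v$, then
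$$\sum_v\big|(h^*-g)(v)-(h^*-g)(p(v))\big|\le\psi_i(h^*)+\psi_i(g)\le(2\Lambda+1)n .$$
Let $s(v)=(h^*-\lfloor g\rfloor)(p(v))$. Rounding adds at most 1 per vertex, so $\|x^\circ\|_1\le(2\Lambda+2)n\le4\Lambda n$. The other two bounds follow from Proposition 1(3). $\square$

Write $E_K(x)=\{v:|x(v)|>K\}$. We have $\sum_{j\ge1}2^j|E_{2^j}(x^\circ)|\le2\|x^\circ\|_1\le8\Lambda n$. Therefore one of the values of $K$ tried by the algorithm satisfies
$$K\,|E_K(x^\circ)|\le8\varepsilon n. \tag{1}$$

We analyze the iteration with this pair and this $K$. The procedures below do not use $h^*$ and have the same time bounds in every iteration. Write $b=\lfloor g\rfloor$ and $h^\circ=b+x^\circ=h^*-s$. Then $h^\circ$ is a height function of $G'$, and $F'(h^\circ)\ge F(h^*)-\beta\varepsilon n$.

### 4.2 A distribution with a nearly feasible mean

Although $x^\circ$ is bounded at most vertices, its few large values may contribute heavily to a linear function. We optimize this contribution separately.

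**Lemma 10.** *Given $\lambda\in[-1,1]^V$, one can find in time $n^{O(\log\log n)}$ a height function $h$ of $G'$ with $|h|\le2n+2K$ and*
$$F'(h)+\lambda\cdot h\ \ge\ F'(h^\circ)+\lambda\cdot h^\circ-O(\varepsilon n).$$

**Proof:** We work in the system $(G',\operatorname{sl}_b)$. Let $\Phi(x)=F'(b+x)+\lambda\cdot x$ and $[x]=\operatorname{med}(-K,x,K)$. After rescaling the terms to $[0,1]$, Lemma 8 gives a height function $z$ with $|z|\le K$ and
$$\Phi(z)\ge\Phi([x^\circ])-\varepsilon n.$$

Next, find a height function $u$ with $|u|\le n$ that maximizes
$$\Theta(u)=\lambda\cdot(u-[u])-(\beta+4K)\,|E_K(u)|.$$
This is a sum of functions of single values $u(v)$. In the Boolean variables "$u(v)\ge j$" it is linear, and the constraints are implications. So $u$ is found in polynomial time as a maximum weight closure [20].

Let $x=\operatorname{med}(u-2K,z,u+2K)$, which is a height function. Outside $E_K(u)$ we have $x=z$ and $u=[u]$. On $E_K(u)$ we have $|x-u|\le2K$ and $|z-[u]|\le2K$, so $x$ differs from $z+u-[u]$ by at most $4K$. Consequently
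$$\Phi(x)\ \ge\ \Phi(z)+\Theta(u)\ \ge\ \Phi([x^\circ])+\Theta(x^\circ)-\varepsilon n\ \ge\ \Phi(x^\circ)-(2\beta+4K)|E_K(x^\circ)|-\varepsilon n .$$
By (1), $h=b+x$ has the required property. $\square$

**Lemma 11.** *In time $n^{O(\log\log n)}$ one can find $y\in\mathcal Q$ and a distribution over polynomially many height functions $h$ of $G'$, with polynomially bounded values, such that*
$$\mathbb E F'(h)\ge F(h^*)-O(\varepsilon n)\qquad\text{and}\qquad\|\mathbb Eh-y\|_1=O(n).$$

**Proof:** Let $\mathcal Y$ be the polytope of functions $y-\sigma$, where $y\in\mathcal Q$ and $\sigma$ is a real shift with $|\sigma|\le n$. It contains $h^\circ$.

We choose vectors $\lambda_1,\dots,\lambda_t\in[-1,1]^V$ by online projected gradient descent [24]. In round $i$, let $h^{(i)}$ be the output of Lemma 10 for $\lambda_i$, and let $q_i$ minimize $\lambda_i\cdot q$ over $\mathcal Y$. The loss function of the round is $\lambda\mapsto\lambda\cdot(h^{(i)}-q_i)$. These choices give
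$$F'(h^{(i)})+\lambda_i\cdot(h^{(i)}-q_i)\ge F'(h^\circ)-O(\varepsilon n).$$

On a convex set of diameter $d$, with gradients of norm at most $\Gamma$, the average loss of this method exceeds that of the best fixed point by $O(d\Gamma/\sqrt t)$. Here $d$ and $\Gamma$ are polynomial in $n$, so polynomially many rounds make the excess at most $\varepsilon n$. Denote averages over the rounds by bars. The best fixed $\lambda$ has average loss $-\|\bar h-\bar q\|_1$. Hence
$$\frac1t\sum_iF'(h^{(i)})-\|\bar h-\bar q\|_1\ \ge\ F'(h^\circ)-O(\varepsilon n).$$

This bounds the average value of $F'$ from below. Since $0\le F'\le n$, it also gives $\|\bar h-\bar q\|_1=O(n)$. Write $\bar q=y-\sigma$, and take the uniform distribution over the functions $h^{(i)}+\lfloor\sigma\rfloor$. $\square$

### 4.3 Reducing the variance

The variance bound in the next lemma must not depend on $\Lambda$ or $K$, because $C$ was chosen before them.

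**Lemma 12.** *Let $h$ be a random height function of $G'$ with polynomially bounded values. From polynomially many independent samples one can construct, in polynomial time, a random height function $h_0$ of $G'$ with*
$$\mathbb Eh_0=\mathbb Eh,\qquad \operatorname{Var}h_0(v)\le9B^2\ \text{ for all }v,\qquad \mathbb EF'(h_0)\ge\mathbb EF'(h)-10\varepsilon n.$$

**Proof:** We first define how to *interleave* two height functions $h'$ and $h''$ with a positive integer width $w$. Divide the integers into blocks of length $w$, colored alternately 0 and 1, with a uniformly random offset modulo $2w$. Define $\varphi:\mathbb Z\to\mathbb Z$ by setting $\varphi(0)=0$ and letting $\varphi(j+1)-\varphi(j)$ be the color of $j$. Then $\mathbb E\varphi(j)=j/2$ and $|\varphi(j)-j/2|\le w/2$. Let
$$\hat h=h'+\varphi(h''-h').$$

Across any edge, the increment of $\hat h$ lies between those of $h'$ and $h''$. So $\hat h$ is a height function. Given $h'$ and $h''$, its mean is $(h'+h'')/2$, and its variance at each vertex is at most $w^2/4$.

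On $N(v)$, the function $h''-h'$ stays within $\rho$ of its value at $v$. With probability at least $1/2-\rho/w$, all $2\rho$ relevant colors are 0. Then $\hat h-h'$ is constant on $N(v)$. With at least the same probability they are all 1, and then $\hat h-h''$ is constant on $N(v)$. Thus every term of $F'$ satisfies
$$\mathbb EF_v(\hat h)\ge\tfrac12\big(F_v(h')+F_v(h'')\big)-2\rho/w .$$

If $h'$ and $h''$ are independent and identically distributed, with variance $\nu$ at a vertex, then $\hat h$ has variance at most $\nu/2+w^2/4$ there.

Choose $\tau=O(\log n)$ such that $2^\tau$ bounds all variances of $h$. Place independent samples at the leaves of a complete binary tree of depth $\tau$. At each node of depth $i<\tau$, interleave the functions of its children with width $\lceil B(5/4)^i\rceil\le2B(5/4)^i$, using fresh randomness. Let $h_0$ be the function at the root. Its mean is $\mathbb Eh$, and its variances are at most
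$$1+B^2\sum_{i\ge0}(25/32)^i\le9B^2 .$$
The expected loss per term is at most $(2\rho/B)\sum_{i\ge0}(4/5)^i\le10\varepsilon$. $\square$

**Proof of Theorem 4:** In every iteration, $h_2$ is a height function of $G$ by Proposition 1. The running time follows from Lemmas 9, 11 and 12. It remains to bound $F(h_2)$ in the iteration fixed above.

Step (b) loses at most $\varepsilon n$ in expected value, and leaves the mean within $\ell_1$-distance $O(n)$ of $y'$. By Lemma 12,
$$\mathbb EF'(h_0)\ge F(h^*)-O(\varepsilon n),\qquad \mathbb E\,\|h_0-\lfloor y'\rfloor\|_1\le3Bn+O(n).$$
So Step (d) changes $O(Bn/C)=O(\varepsilon n)$ vertices in expectation. Its result $h_1$ is a height function of $G'$ with $|h_1-y'|\le C+1$.

We claim that $h_2=h_1$ on the inner vertices. Consider a path in $G$ from an inner vertex $u$ to an inner vertex $v$. We must show that the sum of $c$ along it is at least $h_1(v)-h_1(u)$. If the path lies in $G'$, this follows from the feasibility of $h_1$. Otherwise its total slack under $g$ exceeds $\alpha$. Its total slack under $y'$ is then at least $\varepsilon\alpha=2C+2$. So the sum of $c$ is at least
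$$y'(v)-y'(u)+2C+2\ \ge\ h_1(v)-h_1(u).$$

This proves the claim. Hence $F(h_2)\ge F'(h_2)=F'(h_1)$, and $\mathbb EF(h_2)\ge F(h^*)-O(\varepsilon n)$. $\square$

## 5 An Approximation Scheme for Bounded Heights

We now prove Lemma 8. It suffices to achieve error $O(\eta n)$ for $\eta<1$, and we may assume that $G$ is connected.

### 5.1 Layers and regions

Call $(u,v)$ *tight* if $c(u,v)=0$. Every edge is tight in at least one direction. A *chain* is a sequence of vertices with $\operatorname{dist}(u,u')=0$ whenever $u$ precedes $u'$. Feasible functions are nonincreasing along chains, and subsequences of chains are chains.

We use the layering of Thorup [22]. Let $V_0$ be the set reached from a vertex $v_0$ by tight paths. For odd $j$, let $V_j$ consist of the remaining vertices with a tight path into an earlier layer. For even $j>0$, let it consist of the remaining vertices with a tight path from an earlier layer.

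Every edge lies within one layer or joins consecutive layers. A tight pair between different layers goes from an odd layer to an even one. So a tight path changes layer at most once. If $\operatorname{dist}(u,v)<K$, the layer indices of $u$ and $v$ therefore differ by less than $2K$.

Let $k=\lceil4K/\eta\rceil$. Let $Z$ be the union of the layers in one residue class modulo $k$. By averaging, we can choose the class so that at most $\eta n$ vertices lie fewer than $2K$ layers from $Z$. Call a height function $x$ *admissible* if $|x|\le K$ and $x=0$ on $Z$. An optimal solution $x^*$ differs in at most $\eta n$ vertices from the admissible function
$$\operatorname{med}\big(-\operatorname{dist}(\cdot,Z),\ x^*,\ \operatorname{dist}(Z,\cdot)\big).$$

We may thus restrict attention to admissible functions, and discard the terms $F_v$ with $N(v)\cap Z\ne\emptyset$. The problem splits into independent problems, one for each maximal run of layers outside $Z$. Let $W$ be the vertex set of such a run. We may assume $|W|\ge3$.

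Take $G[W]$ together with all earlier layers, and contract the latter to a vertex $r$. If there are none, add a vertex $r$ adjacent to $v_0$. This planar graph has a spanning tree $T$ whose paths from $r$ visit the layers in increasing order, following a tight path forwards or backwards inside each layer. Thus every root path, without $r$, is covered by $k$ chains.

Triangulate the graph; the new edges carry no constraints. The edges outside $T$ form a spanning tree $T^*$ of the dual, of maximum degree 3.

For a set $R$ of triangles, let $V(R)$ be the set of their vertices other than $r$. Let $\partial R$ consist of the vertices of $V(R)$ that also lie on a triangle outside $R$. A *port* of $R$ is an edge of $T^*$ with exactly one end in $R$.

If $R$ has $p$ ports, then $\partial R$ is covered by $2pk$ chains. To see this, take a vertex that lies on none of the $p$ fundamental cycles of $T$ defined by the ports. No port separates two of its triangles in $T^*$, so these triangles are all in $R$ or all outside $R$.

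Let $f=\lceil(\log n)/\eta\rceil+9\kappa$, where $\kappa$ is an absolute integer constant fixed in the next proof.

**Lemma 13.** *In polynomial time one can construct a hierarchy of sets of triangles, called regions, of depth $O(\log n)$ and with the set of all triangles at the top. Regions with at most $f^2$ triangles are final. Every other region $R$ is partitioned into at most four child regions and $O(f)$ separator pieces, such that:*

1. *$R$ has $O(f)$ ports;*
2. *each separator piece has at most three ports and at most $|R|/f^2$ triangles;*
3. *triangles in different children share no edge.*

**Proof:** We maintain that every region has at most $9\kappa f\le f^2$ ports. Let $R$ be a region that is not final. The forest $T^*[R]$ has at most $f^2$ components. By deleting $O(f^2)$ edges, cut it into subtrees of at most $|R|/f^2$ triangles.

A subtree with $p\ge4$ ports has an edge with at least two of these ports on each side, because $T^*$ has maximum degree 3. So at most $p-3$ further cuts divide it into subtrees with at most three ports each. We obtain $O(f^2)$ pieces in total.

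The adjacency graph of the pieces is a minor of the dual, and hence planar. Apply the weighted planar separator theorem [18] to it twice. The first time, weight each piece by its number of triangles. The second time, weight it by the number of ports of $R$ incident with it. The two separators together contain at most $\kappa f$ pieces, for an absolute constant $\kappa$. These are the separator pieces.

The children are the intersections of the sides of the two separations. Each has at most $\frac23|R|$ triangles and at most $\frac23\cdot9\kappa f+3\kappa f=9\kappa f$ ports. $\square$

For a region $R$ that is not final, let $I(R)$ be the union of $\partial R$ and the sets $\partial S$ of its separator pieces $S$. It is covered by $O(fk)$ chains, which we take to be contained in $I(R)$. Consecutive triangles around a vertex share an edge, so Lemma 13(3) gives the following.

$(*)$ *A vertex of $V(R)\setminus I(R)$ has all its triangles in one child or in one separator piece of $R$.*

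In particular, $\partial R'\subseteq I(R)$ for every child $R'$.

Over the whole hierarchy, the separator pieces contain $O(|W|\log n/f)=O(\eta|W|)$ vertices. Discard all terms $F_v$ for which $N(v)$ contains one of them. Every other vertex has all its triangles in one final region, and adjacent such vertices have the same final region. Thus each remaining term belongs to exactly one final region.

### 5.2 Rounding and dynamic programming

Let $\delta=\eta/(fkK\log n)$. For a region $R$ that is not final, define
$$a_R(u)=\sum_{v\in V(R)}\min(\operatorname{dist}(u,v),2K).$$
This function is nondecreasing along chains and has values in $[0,2K|V(R)|]$.

On each chain covering $I(R)$, choose $O(K/\delta)$ *portals*, including its first and last vertex. By scanning the chain backwards we can ensure that
$$a_R(p')-a_R(u)\le\delta|V(R)| \tag{2}$$
whenever $u$ lies strictly between consecutive portals $p$ and $p'$, with $p$ first. Let $\Pi(R)$ contain the portals of $R$ and of all its ancestors. Then $|\Pi(R)|=(\log n)^{O(1)}$.

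The least admissible function is $x_{\min}=\max(-K,-\operatorname{dist}(\cdot,Z))$. A *generator* for $R$ is a function $j-\operatorname{dist}(\cdot,p)$, where $p\in\Pi(R)$ and $j$ is an integer with $|j|\le K$. Let $q$ be $2K$ times the number of chains covering $I(R)$. A *state* of $R$ is an admissible function that is the maximum of $x_{\min}$ and at most $q$ generators. Since $q=O(\log n)$, there are $n^{O(\log\log n)}$ states.

**Lemma 14.** *Let $x$ be admissible. One can choose an admissible function for every final region, and a state for every other region, such that:*

1. *the function of each child $R'$ agrees on $\partial R'$ with the state of its parent;*
2. *apart from $O(\eta|W|)$ vertices, the function of each final region $R$ agrees with $x$ on $V(R)$.*

**Proof:** We define admissible functions $x_R$ from the top down, starting with $x$. Given $x_R$ for a region that is not final, let
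$$y_R=\max\Big(x_{\min},\ \max_{p\in\Pi(R)}\big(x_R(p)-\operatorname{dist}(\cdot,p)\big)\Big).$$
For every child $R'$, let
$$x_{R'}=\min\Big(x_R,\ \min_{u\in I(R)}\big(y_R(u)+\operatorname{dist}(u,\cdot)\big)\Big).$$
Proposition 1 gives $x_{\min}\le y_R\le x_{R'}\le x_R$, so both functions are admissible. Also $x_{R'}=y_R$ on $I(R)$, and $y_R=x_{R'}=x_R$ on $\Pi(R)$.

If $R'$ is not final, the last equalities imply $y_R\le y_{R'}\le x_{R'}$. Hence $y_{R'}=y_R$ on $I(R)$. So Property 1 holds if final regions receive $x_R$ and the other regions receive $y_R$.

We can replace $y_R$ by a state with the same values on $I(R)$. For each chain and each integer $j$ with $-K<j\le K$, take the last vertex of the chain at which $y_R\ge j$, if there is one. Keep one generator that attains $y_R$ there, unless $x_{\min}$ does. This uses at most $q$ generators, and by monotonicity it preserves all values on the chain.

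For Property 2, let $v\in V(R)$ satisfy $x_{R'}(v)<x_R(v)$. Some $u\in I(R)$ has
$$y_R(u)+\operatorname{dist}(u,v)<x_R(v)\le x_R(u)+\operatorname{dist}(u,v).$$
Thus $y_R(u)<x_R(u)$, so $u$ lies strictly between consecutive portals $p$ and $p'$ of its chain. Along this chain,
$$x_R(p')=y_R(p')\le y_R(u)<x_R(u)\le x_R(p).$$
So $x_R$ drops between $p$ and $p'$. This happens in at most $2K$ gaps of each chain. Furthermore,
$$x_R(p')+\operatorname{dist}(u,v)<x_R(v)\le x_R(p')+\operatorname{dist}(p',v),$$
which gives $\operatorname{dist}(u,v)<\min(\operatorname{dist}(p',v),2K)$.

The same inequality holds with $u$ replaced by the first vertex $u_0$ of the gap. So $v$ contributes at least 1 to $a_R(p')-a_R(u_0)$, and no vertex contributes a negative amount. By (2), each gap accounts for at most $\delta|V(R)|$ vertices $v$.

The number of vertices of $V(R)$ changed at $R$ is therefore $O(fkK\delta|R|)=O(\eta|R|/\log n)$. Regions of equal depth are disjoint, so the total over the hierarchy is $O(\eta|W|)$. $\square$

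**Proof of Lemma 8:** For every region $R$, and every assignment on $\partial R$ induced by a state of its parent, we compute a best value of the remaining terms inside $R$. The top region has empty boundary.

For a final region, we optimize over all extensions to $V(R)$ with values in $[-K,K]$ that satisfy the constraints within $V(R)$ and between $V(R)$ and $Z$. The planar graph $G[V(R)]$ has $O(f^2)$ vertices, so it has a tree decomposition of width $O(f)$. Replacing each vertex $v$ in the bags by its ball of radius $\rho$ in this graph puts every remaining term inside a bag. Standard dynamic programming then takes time $(2K+1)^{O(f)}n^{O(1)}=n^{O(1)}$.

For any other region, we try all states that agree with the assignment on $\partial R$, and add the values computed for the children. The vertices of the separator pieces take their values from the state.

These choices define a single function on $W$. Suppose a vertex lies in two of the final regions and separator pieces, and let $R$ be the smallest region containing both. By $(*)$ the vertex is in $I(R)$. It is also on the boundary of every region below $R$ that meets it. So both of its values equal that of the state of $R$.

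Every edge of $G[W]$ lies on a triangle of a final region or a separator piece, and edges to $Z$ are respected in both cases. Hence the functions found for the different sets $W$, extended by zero on $Z$, form an admissible function.

By Lemma 14, the value obtained on $W$ is within $O(\eta|W|)$ of that of any admissible function. The discarded terms and the restriction to admissible functions cost $O(\eta n)$ in total. The running time is polynomial in $n$ and the number of states, so it is $n^{O(\log\log n)}$. $\square$

## 6 A Lower Bound for Digraphs with Few Crossings

**Theorem 15.** *There is an $\varepsilon_0>0$ such that, for every fixed $\gamma>0$, it is NP-hard to approximate Max-Leaf Out-Branching within $1-\varepsilon_0$ on digraphs given with a drawing that has at most $n^\gamma$ crossings.*

**Proof:** We reduce from Max-Cut on cubic graphs, which is APX-hard [1]. Take a cubic graph with $N$ vertices and $m=3N/2$ edges, and let $L=N^{\lceil3/\gamma\rceil}$.

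Create a root $r$, and a vertex $t_i$ for every vertex $i$ of the cubic graph. For each $i$ and each $a\in\{0,1\}$, add the following.

- A dipath $P_i^a$ from $r$ to $t_i$ with $3L$ intermediate vertices. These are divided into three consecutive blocks of length $L$, one for each edge at $i$.
- A dipath $Q_i^a$ that starts at $t_i$ and has $3L+1$ new vertices. For $l\le3L$, its $l$-th new vertex has an arc to the $l$-th last intermediate vertex of $P_i^a$.

For each edge $ij$, each $a$ and each $l\le L$, add a sink. Its two in-neighbors are the $l$-th vertices of the blocks for $ij$ on $P_i^a$ and $P_j^a$.

Every out-branching is rooted at $r$. Outside the paths $P_i^a$, its leaves are exactly the $2mL$ added sinks and the $2N$ ends of the paths $Q_i^a$. Since $Q_i^a$ can only be entered through $t_i$, the out-branching contains a whole path $P_i^{a_i}$ for every $i$. The values $a_i$ define a cut, say of size $z$.

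The other paths $P_i^{1-a_i}$ have $3NL=2mL$ intermediate vertices. For each uncut edge, $L$ sinks have both in-neighbors among these vertices. These pairs of in-neighbors are disjoint, and each contains an internal vertex. So the number of leaves is at most
$$2N+2mL+2mL-(m-z)L=2N+(3m+z)L.$$
For every cut this bound is attained by attaching the intermediate vertices of $P_i^{1-a_i}$ to $Q_i^{1-a_i}$.

A maximum cut has at least $m/2$ edges. A $(1-\varepsilon)$-approximation for the digraph therefore gives a $(1-12\varepsilon)$-approximation for Max-Cut.

For each edge $ij$ and each $a$, the two blocks, their sinks and the adjacent parts of $Q_i^a$ and $Q_j^a$ form a planar strip. It is attached to the rest of the digraph by eight arcs at its ends. Only $O(N)$ arcs lie outside the strips, so there is a drawing with $O(N^2)$ crossings. Since $n\ge L$, this is at most $n^\gamma$ for large $N$. $\square$

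## 7 Discussion

The main question left open is whether the running time in Theorem 7 can be made polynomial. The reduction in Section 4 takes polynomial time, so it would suffice to improve Lemma 8. There the factor $\log\log n$ arises because each of $O(\log n)$ generators is chosen from $(\log n)^{O(1)}$ candidates. We have not tried to optimize the dependence on $\varepsilon$, and the algorithms are not practical.

Planarity enters through the encoding of out-branchings by height functions, as well as through separators. The kernel of [3] holds for every class of digraphs that excludes a fixed minor, and it would be interesting to extend Theorem 7 to these classes. Our method does not improve the approximation ratio for general digraphs.

## References

[1] P. Alimonti and V. Kann, *Some APX-completeness results for cubic graphs*, Theoret. Comput. Sci. 237 (2000).

[2] B. S. Baker, *Approximation algorithms for NP-complete problems on planar graphs*, J. ACM 41 (1994).

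[3] M. Bonamy, Ł. Kowalik, M. Pilipczuk and A. Socała, *Linear kernels for outbranching problems in sparse digraphs*, Algorithmica 79 (2017). arXiv:1509.01675.

[4] P. Bonsma and F. Dorn, *Tight bounds and faster algorithms for directed max-leaf problems*, arXiv:0804.2032, 2008.

[5] H. Cohn, R. Kenyon and J. Propp, *A variational principle for domino tilings*, J. Amer. Math. Soc. 14 (2001).

[6] J. Daligault and S. Thomassé, *On finding directed trees with many leaves*, IWPEC 2009. arXiv:0904.2658.

[7] F. Dorn, F. V. Fomin, D. Lokshtanov, V. Raman and S. Saurabh, *Beyond bidimensionality: parameterized subexponential algorithms on directed graphs*, Inform. and Comput. 233 (2013).

[8] J. Fakcharoenphol and K. Talwar, *An improved decomposition theorem for graphs excluding a fixed minor*, RANDOM-APPROX 2003.

[9] C. G. Fernandes and C. N. Lintzmayer, *Leafy spanning arborescences in DAGs*, arXiv:2007.07660, 2020.

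[10] F. V. Fomin, D. Lokshtanov, V. Raman and S. Saurabh, *Bidimensionality and EPTAS*, SODA 2011.

[11] Z. Friggstad and R. Mousavi, *An $O(\log k)$-approximation for directed Steiner tree in planar graphs*, ICALP 2023.

[12] M. Grigni, E. Koutsoupias and C. Papadimitriou, *An approximation scheme for planar graph TSP*, FOCS 1995.

[13] R. Kenyon, J. Propp and D. Wilson, *Trees and matchings*, Electron. J. Combin. 7 (2000).

[14] S. Khuller, J. Naor and P. Klein, *The lattice structure of flow in planar graphs*, SIAM J. Discrete Math. 6 (1993).

[15] P. Klein, S. Plotkin and S. Rao, *Excluded minors, network decomposition, and multicommodity flow*, STOC 1993.

[16] J. Kneis, A. Langer and P. Rossmanith, *A new algorithm for finding trees with many leaves*, Algorithmica 61 (2011).

[17] M. K. Kozlov, S. P. Tarasov and L. G. Khachiyan, *The polynomial solvability of convex quadratic programming*, USSR Comput. Math. Math. Phys. 20 (1980).

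[18] R. J. Lipton and R. E. Tarjan, *A separator theorem for planar graphs*, SIAM J. Appl. Math. 36 (1979).

[19] B. F. Mezei, M. Wrochna and S. Živný, *PTAS for sparse general-valued CSPs*, arXiv:2012.12607, 2020.

[20] J.-C. Picard, *Maximal closure of a graph and applications to combinatorial problems*, Management Sci. 22 (1976).

[21] R. Solis-Oba, *2-approximation algorithm for finding a spanning tree with maximum number of leaves*, ESA 1998.

[22] M. Thorup, *Compact oracles for reachability and approximate distances in planar digraphs*, J. ACM 51 (2004).

[23] Z. Zhang and A. Zhang, *Improved approximation algorithms for two spanning tree problems*, arXiv:2612.16418, 2026.

[24] M. Zinkevich, *Online convex programming and generalized infinitesimal gradient ascent*, ICML 2003.
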